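\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheoremstyle{it}{}{}{\itshape}{}{\bfseries}{}{.6em}{(#2) #1\thmnote{ \normalfont(#3)}}
\newtheoremstyle{rm}{}{}{\normalfont}{}{\bfseries}{}{.6em}{(#2) #1\thmnote{ \normalfont(#3)}}
\theoremstyle{it}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{rm}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{para}[proposition]{}

\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}\newcommand{\fa}{\mathfrak{a}}
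\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\F}{\mathsf{F}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\vol}{\mathrm{Vol}}

\begin{document}

\title{An Invariant Trace Formula for Reductive Lie Algebras\\ and Poisson Summation\\ on the Space of Characteristic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng's summation formula on the space of characteristic polynomials is extended from test functions cuspidal at two places to all test functions, by means of an invariant trace formula for an arbitrary reductive Lie algebra. The new terms are not local, and the cuspidality conditions at finite places under which they can be avoided are determined exactly. A summation formula on the adjoint quotient of any quasi-split group is obtained for functions cuspidal at one prime.
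\end{abstract}

\section*{Introduction}

Poisson's formula compares the values of a function and of its Fourier transform at the rational points of a vector space. Its adelic form underlies the functional equations of Tate \cite{Tate} and of Godement and Jacquet \cite{GJ}. The programme of Braverman and Kazhdan \cite{BK} asks for analogues on other varieties, with nonstandard test functions and transforms.

Cheng \cite{Ch} found such an analogue on the space $\cA_n$ of monic polynomials of degree $n$. His test functions $\varphi\in\cS_0(\cA_n(\A))$ are the orbital integrals of Schwartz functions on $\mathfrak{gl}(n,\A)$, and the Fourier transform induces on them the Harish-Chandra transform $\cH$, written $\cH_0$ in \cite{Ch}. He proved that
\[
\sum_{X\ \mathrm{irreducible}}a(X)\varphi(X)+(\text{singular terms})
\]
is unchanged by $\cH$ if $\varphi$ is cuspidal at two places. Here $a(X)$ is the volume of the norm one idele class group of the field defined by $X$. He asked whether the hypothesis can be removed, and whether $\cA_n$ can be replaced by the adjoint quotient $\cA_G$ of a general group.

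The trace formula of Chaudouard \cite{C02} holds for every Schwartz function $f$, but its terms are not determined by the orbital integrals of $f$. The later work on the Lie algebra trace formula in \cite{Lu,C26} is also non-invariant. Waldspurger \cite{W95} constructed local invariant distributions, but these do not decay rapidly, because weighted orbital integrals have singularities. An invariant formula for $\mathfrak{gl}(2)$ is sketched in \cite[(B.12)]{Ch}, after Langlands, and the separation of the singularities in higher rank is left open there.

The main result of this paper removes the hypothesis.

\paragraph*{Proposition \ref{poisson}}
\emph{There are explicit linear forms $E_X$ on $\cS_0(\cA_n(\A))$ such that for every $\varphi$
\[
\sum_{X\in\cA_n(\Q)}E_X(\varphi)=\sum_{X\in\cA_n(\Q)}E_X(\cH\varphi),
\]
with absolute convergence. If $X$ is a product of $r$ distinct irreducible polynomials, then $E_X(\bigotimes\varphi_v)$ is a finite linear combination of Euler products, each differing from $\prod\varphi_v(X)$ at no more than $r-1$ places. For $r=1$ it is $a(X)\varphi(X)$. If $\varphi$ is cuspidal at two places, all the terms are those of Cheng.}\\

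This is a special case of an invariant trace formula for all Schwartz functions on any reductive Lie algebra (Proposition \ref{itf}). The induction which produces it is Arthur's \cite{A81,A88}. The new ingredient replaces his weighted characters: a decomposition of Littlewood--Paley type on $\cA_G$ turns weighted orbital integrals into orbital integrals of Schwartz functions, compatibly with the Fourier transform.

The new terms at a reducible $X$ depend on $\varphi$ far from $X$. This cannot be avoided. Call a formula \emph{pointwise} if it has the terms $a(X)\varphi(X)$ at irreducible $X$, and if every other term depends only on the germ of $\varphi$ at its own point.

\paragraph*{Proposition \ref{criterion}}
\emph{For finitely many primes $p$ prescribe a set $\Sigma_p$ of integers between $1$ and $n/2$. Consider the functions $\varphi$ for which $\varphi_p$ vanishes on the polynomials having a factor with degree in $\Sigma_p$. They satisfy a pointwise summation formula if and only if each integer between $1$ and $n/2$ belongs to at least two of the sets $\Sigma_p$.}\\

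So for $n\geq2$ Cheng's formula has no pointwise extension to all test functions, nor even to those cuspidal at one prime. For $n\geq4$ it does extend to some functions which are cuspidal nowhere. The prototype of the obstruction is the failure of modularity of the generating series of Hurwitz class numbers \cite{Z}.

For every quasi-split $G$, a summation formula on $\cA_G$ is proved for functions cuspidal at one prime (Proposition \ref{stable}). It contains the analogue of Cheng's formula, singular terms included. A stable identity under conditions of regular elliptic support underlies \cite{W97}. The condition at the last prime is not removed here. Doing so would seem to require a stabilization of Proposition \ref{itf}.

\section{Preliminaries}

\subsection{Notations and definitions}

\begin{para}
Let $G$ be a connected reductive group over $\Q$; restriction of scalars covers other number fields. As in \cite[\S1.1]{Ch}, fix a minimal Levi subgroup $M_0$, an admissible maximal compact subgroup $K$, and Haar measures compatible with the Iwasawa decomposition. The symbols $\cL$, $\cF^L(M)$, $\fa_M^L$ and $W_0^M$ have their usual meaning. Put $w_M^L=|W_0^M|/|W_0^L|$ and $\g_v=\g(\Q_v)$. The maximal compact subgroup of a $p$-adic torus is given volume one. ``Regular'' means regular semisimple.

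Let $\cA_G=\g/\!\!/G$. For $L\in\cL$, an element of $\fl$ is said to lie \emph{over} its image in $\cA_G$, and functions on $\cA_G$ are regarded as functions on $\fl$. A nondegenerate invariant form on $\g$ and a character $\psi$ of $\A/\Q$ define Fourier transforms $\F$ on all the $\fl$, normalized so that $\F^4=1$.

Fix a finite set $S_0\ni\infty$ outside of which all these data are unramified. For $p\notin S_0$ let $1_p$ be the characteristic function of $\fl(\Z_p)$, and put $1^S=\bigotimes_{p\notin S}1_p$. Then $\F1_p=1_p$. For $\GL(n)$ take the standard choices and $S_0=\{\infty\}$.
\end{para}

\begin{definition}
For $f\in\cS(\fl_v)$ and regular $Y\in\fl_v$ with centralizer $T$, put
\[
I(Y,f)=|D^L(Y)|^{1/2}\int_{T(\Q_v)\backslash L(\Q_v)}f(x^{-1}Yx)\,dx.
\]
Write $I(f)$ for this function of $Y$, and $\cI(\fl_v)$ for the space of all $I(f)$. Let $\cI(\g(\A))$ be the tensor product of the $\cI(\g_v)$, restricted with respect to $b_p=I(1_p)$.

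For a parabolic subgroup $Q=MN$ of $L$, the descent of $f$ is
\[
f_Q(X)=\iint f(k^{-1}(X+N)k)\,dN\,dk.
\]
It commutes with $\F$, it sends $1_p$ to $1_p$, and $I(f_Q)$ is the restriction of $I(f)$ to $\m_v$. Restriction is written $\varphi\mapsto\varphi_M$.
\end{definition}

\begin{definition}
Choose homogeneous coordinates $c_i$ on $\cA_G$, of degrees $d_i$, and let $e$ be a common multiple of the $2d_i$. Put
\[
\rho=\max_i|c_i|^{1/d_i}\quad(v=p),\qquad
\rho=\Big(\sum_ic_i^{\,e/d_i}\Big)^{1/e}\quad(v=\infty).
\]
On each Cartan subalgebra $\rho$ is comparable to a norm. Define functions $\chi_j$ of $\rho$, for $j\geq0$, with
\[
\sum_{j\geq0}\chi_j^2=1.
\]
If $v=p$, they are the characteristic functions of $\{\rho\leq1\}$ and of the shells $\{p^{j-1}<\rho\leq p^j\}$. If $v=\infty$, take $\chi_j=\chi(2^{-j}\rho)$ for $j\geq1$, with a suitable $\chi\in C_c^\infty((\frac12,2))$, and take $\chi_0$ smooth and supported in $\{\rho\leq2\}$.

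For $f\in\cS(\fl_p)$ almost all $\chi_jf$ vanish. For $f\in\cS(\fl_\infty)$ and every $N$, the operators $f\mapsto2^{jN}\chi_jf$ are equicontinuous.
\end{definition}

\subsection{Local harmonic analysis}

\begin{para}\label{facts}
The following results are used.

(a) (Harish-Chandra, Howe; see \cite{HC,K05}.) Let $v$ be finite. Every invariant distribution on $\m_v$ vanishes on the kernel of $I$. If it is supported over a compact set, its Fourier transform is a locally integrable function. For a fixed compact set, the restrictions of these functions to any given compact subset of $\m_v$ span a finite-dimensional space.

(b) (Harish-Chandra \cite{Var}; Bouaziz \cite[Th.~4.1.1]{Bou}.) Let $v=\infty$. The map $I$ is continuous on $\cS(\m_\infty)$ for the seminorms
\begin{equation}\label{semi}
\sup_{Y\in\ft_{\mathrm{reg}}}(1+\rho(Y))^N|\partial(u)\varphi(Y)|,
\end{equation}
where $\ft$ is a Cartan subalgebra and $u\in\mathrm{Sym}(\ft)$. For compact $\omega\subset\cA_G(\R)$ let $\cI_\omega$ be the space of those $I(f)$, $f\in C_c^\infty(\m_\infty)$, which are supported over $\omega$. It is characterized by jump relations, and hence is complete for these seminorms. Every invariant distribution has the form $t\circ I$, with $t$ continuous on each $\cI_\omega$.

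(c) (Harish-Chandra; see \cite{HC,Var} and \cite[\S1.8]{BP}.) Let $\Gamma(\m_v)$ be the set of regular classes, with the measure $\sum_T|W(M,T)|^{-1}dY$. There is a kernel $\kappa$ such that $I(\F f)=\cH I(f)$, where
\begin{equation}\label{kernel}
\cH\Psi(X)=\int_{\Gamma(\m_v)}\kappa(X,Y)\Psi(Y)\,dY.
\end{equation}
If $v$ is finite, $\kappa$ is locally constant, and bounded when $\rho(X)$ and $\rho(Y)$ are bounded. If $v=\infty$, it is bounded. In that case, on each of the finitely many components of $\ft_{\mathrm{reg}}\times\ft'_{\mathrm{reg}}$, it is a linear combination of the exponentials $\psi(\langle wX,Y\rangle)$, where $w:\ft_{\mathbb C}\to\ft'_{\mathbb C}$ is induced by $M(\mathbb C)$.

Thus $\cH$ acts on $\cI(\m_v)$, satisfies $\cH^4=1$, and commutes with restriction.
\end{para}

\begin{lemma}\label{frechet}
The seminorms \eqref{semi} make $\cI(\m_\infty)$ a Fr\'echet space. Every invariant tempered distribution factors through a continuous linear form on it.
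\end{lemma}

\begin{proof}
A Schwartz function $f$ supported over $\omega$ is a limit of compactly supported functions supported over $\omega$. By (b), $I(f)\in\cI_\omega$, and an invariant tempered distribution vanishes on $f$ if $I(f)=0$. The expansion $f=\sum\chi_j^2f$ extends the last statement to all Schwartz functions.

Let $\varphi$ be the limit of a Cauchy sequence in $\cI(\m_\infty)$, and put $\omega=\{\rho\leq2\}$. The functions $u_j(Y)=(\chi_j^2\varphi)(2^jY)$ belong to $\cI_\omega$ by completeness. Also $2^{jN}u_j\to0$ for all $N$, so $2^{jN_j}u_j\to0$ for some sequence $N_j\to\infty$.

The Schwartz functions whose orbital integrals are supported over $\omega$ form a Fr\'echet space which maps onto $\cI_\omega$. By the open mapping theorem, $u_j=I(g_j)$ with $2^{jN_j}g_j\to0$. If $2c$ is the degree of $D^M$, then $\sum_j2^{-jc}g_j(2^{-j}\,\cdot\,)$ converges in $\cS(\m_\infty)$ and has orbital integral $\varphi$.

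So $\cI(\m_\infty)$ is complete. By the open mapping theorem it is a topological quotient of $\cS(\m_\infty)$, which gives the continuity.
\end{proof}

\section{The non-invariant trace formula}

This chapter collects the known results on weighted orbital integrals and on the trace formula which are needed later.

\subsection{Weighted orbital integrals}

\begin{para}
Let $M\subset L$ be in $\cL$, let $S$ be a finite set of places, and let $X\in\m(\Q_S)$. The weighted orbital integral $J_M^L(X,\cdot)$ of \cite[(3.1.5)]{Ch} is a $K$-invariant tempered distribution on $\fl(\Q_S)$, supported over the image of $X$. For $L=M$ it is the invariant orbital integral. With $f^y(X)=f(yXy^{-1})$, one has \cite[(3.1.6)]{Ch}
\begin{equation}\label{var}
J_M^L(X,f^y)=\sum_{Q\in\cF^L(M)}J_M^{M_Q}(X,f_{Q,y}).
\end{equation}
Here $f_{Q,y}$ is defined like $f_Q$, with an extra weight depending only on $k$ and $y$, and $f_{L,y}$ is the $K$-average of $f$. Therefore $f\mapsto f_{Q,y}$ commutes with each local Fourier transform and with multiplication by the $\chi_j$.

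At a single place, for regular $Y$ and every $N$,
\begin{equation}\label{bound}
|J_M^L(Y,f)|\leq\nu_N(f)\,\big(1+\big|\log|D^L(Y)|\big|\big)^d\,(1+\rho(Y))^{-N},
\end{equation}
where $d$ is fixed and $\nu_N$ is a continuous seminorm. At a finite place $\rho$ is bounded on the support. Indeed, the weight at $x$ is bounded by a power of $\log(2+\|x^{-1}Yx\|)+|\log|D^L(Y)||$, and Harish-Chandra's bound for orbital integrals applies. See \cite[III.6]{W95} and \cite[(5.1.5)]{Ch}.
\end{para}

\begin{para}[Descent and splitting]\label{descent}
Let $L\in\cL$. Let $\bL=(L_v)$ and $\bR=(R_v)$ be families in $\cL$ indexed by $S$, with $L_v\subset L$ and $L_v\subset R_v$. Let $d_L^G(\bL,\bR)$ be the absolute Jacobian of the sum of projections
\[
\bigoplus_v\fa_{L_v}^{R_v}\longrightarrow\fa_L^G,
\]
or zero if this map is not bijective. Write $d_L^G(\bR)$ when all $L_v$ equal $L$.

Fix a generic $\xi\in\bigoplus_v\fa_{L_v}$, and embed $\fa_L^G$ diagonally in this space. If $d_L^G(\bL,\bR)\neq0$, then $\xi+\fa_L^G$ meets $\bigoplus_v\fa_{R_v}$ in one point. Let $Q_v$ be the parabolic subgroup with Levi component $R_v$ whose chamber contains the $v$-component of that point. For $f=\bigotimes f_v$ and regular $Y_v$ in the Lie algebra of $L_v$,
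\begin{equation}\label{desc}
J_L^G(Y,f)=\sum_{\bR}d_L^G(\bL,\bR)\prod_vJ_{L_v}^{R_v}(Y_v,f_{v,Q_v}).
\end{equation}
If all $L_v$ equal $L$, this holds for singular $Y$ also. See \cite[Prop.~7.1, \S\S8--9]{A88} and \cite[(4.1.12)]{Ch}. For regular $Y$ the $L_v$ and $R_v$ may equally be Levi subgroups defined over $\Q_v$.
\end{para}

\begin{para}[Very cuspidal functions]\label{vc}
A function $h\in\cS(\g_p)$ is \emph{very cuspidal} if $\int_\fn h(X+N)\,dN=0$ for every proper parabolic subalgebra $\m+\fn$ of $\g_p$ and every $X\in\m$. Functions supported on the regular elliptic set are examples, and the property is preserved by $\F$.

For regular $Y$ let $M(Y)$ be the Levi subgroup over $\Q_p$ in which $Y$ is elliptic. Waldspurger attaches to $h$ the invariant, locally integrable function
\[
\theta_h(Y)=c_Y|D^G(Y)|^{-1/2}J_{M(Y)}^G(Y,h).
\]
The nonzero constant $c_Y$ depends only on the stable class of the centralizer of $Y$. One has
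\begin{equation}\label{theta}
\theta_{\F h}=\F\theta_h.
\end{equation}
The $\theta_h$ are exactly the quasi-characters supported over a compact set. The Fourier transform of an invariant distribution supported over a compact set is a quasi-character. See \cite[\S\S4--6]{W10} and \cite[Ch.~5]{BP}.
\end{para}

\subsection{The trace formula of Chaudouard}

\begin{para}
Let $\fo$ run over the classes of elements of $\g(\Q)$ with conjugate semisimple parts. For $L\in\cL$ let $J_\fo^L$ be the sum of Chaudouard's distributions over the classes of $\fl(\Q)$ contained in $\fo$. It is tempered and $K$-invariant, and $J_\fo^L(\alpha f)=\alpha(\fo)J_\fo^L(f)$ for a cutoff function $\alpha$ on $\cA_G(\Q_v)$. For all $f\in\cS(\fl(\A))$, by \cite[Th.~3.1, 4.5]{C02} and \cite[(2.2.12)]{Ch},
\begin{gather}
\sum_\fo|J_\fo^L(f)|<\infty,\qquad\sum_\fo J_\fo^L(f)=\sum_\fo J_\fo^L(\F f),\label{chaud}\\
J_\fo^L(f^y)=\sum_{Q\in\cF^L(M_0)}w_{M_Q}^LJ_\fo^{M_Q}(f_{Q,y}).\label{gvar}
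\end{gather}
If $S$ is large enough in terms of $\fo$, then by \cite[(3.3.11)]{Ch}
\begin{equation}\label{fine}
J_\fo^L(f\otimes1^S)=\sum_{M\subset L}w_M^L\sum_Xa^M(S,X)J_M^L(X,f).
\end{equation}
Here $X$ runs over a finite set of classes in $\m(\Q)\cap\fo$, and $a^M(S,X)$ does not depend on $L$. For $\GL(n)$ these coefficients are computed in \cite{C26}.

If $X$ is regular with centralizer $T$, then $a^M(S,X)$ is $\vol(T(\Q)\backslash T(\A)^1)$ when $X$ is elliptic in $\m$, and zero otherwise. In the elliptic case
\begin{equation}\label{regterm}
J_\fo^G(f)=\vol(T(\Q)\backslash T(\A)^1)\,J_M^G(X,f).
\end{equation}
\end{para}

\section{An invariant trace formula}

In this chapter the singularities of weighted orbital integrals are removed, and \eqref{chaud} is made invariant for all Schwartz functions.

\subsection{Removal of singularities}

\begin{definition}
Let $\cB(\m_v)$ be the space of measurable functions $\Psi$ on $\Gamma(\m_v)$ for which all the norms
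\[
\|\Psi\|_N=\int|\Psi|(1+\rho)^N\,dY
\]
are finite. If $v$ is finite, require also that $\rho$ be bounded on the support of $\Psi$. By \eqref{bound}, $f\mapsto J_M^L(\cdot,f)$ maps $\cS(\fl_v)$ to $\cB(\m_v)$, continuously if $v=\infty$.

Formula \eqref{kernel} defines $\cH\Psi$ for $\Psi\in\cB(\m_v)$. The smooth functions with compact support in $\Gamma(\m_v)$ belong to $\cI(\m_v)$ and are dense in $\cB(\m_v)$. Hence $\cH$ still commutes with restriction to Levi subalgebras.
\end{definition}

\begin{lemma}\label{smooth}
If $\Psi\in\cB(\m_v)$, then $\chi_j\cH\Psi\in\cI(\m_v)$. If $v=\infty$, each seminorm \eqref{semi} of $\chi_j\cH\Psi$ is at most $C2^{jN}\|\Psi\|_N$, with $C$ and $N$ independent of $j$ and $\Psi$.
\end{lemma}

\begin{proof}
Let $v$ be finite, and suppose that $\Psi$ is supported in $\Omega=\{\rho\leq R\}$. By \ref{facts}(a), the restrictions to $\Omega$ of the functions $\kappa(X,\cdot)$, for $X$ in the support of $\chi_j$, span a finite-dimensional space $V$. Integration against $C_c^\infty(\Omega)$, where $\Omega\subset\Gamma(\m_v)$, separates the points of $V$. So it gives every linear form on $V$. Hence some $\Psi'\in C_c^\infty(\Omega)$ defines the same form as $\Psi$, and $\chi_j\cH\Psi=\chi_j\cH\Psi'$ lies in $\cI(\m_v)$.

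Let $v=\infty$, and consider one component of $\ft_{\mathrm{reg}}\times\ft'_{\mathrm{reg}}$. For generic $(X,Y)$ in it, $t\mapsto\kappa(tX,Y)$ is a bounded sum of distinct exponentials on $t>0$. So every exponential which occurs in \ref{facts}(c) has modulus at most one on the component. It follows that
\[
|\partial(u)_X\kappa(X,Y)|\leq C_u(1+\rho(Y))^{\deg u}.
\]
On $\ft$ the derivatives of $\chi_j$ are bounded uniformly in $j$, and $\rho\leq2^{j+1}$ on its support. This proves the estimate. Now approximate $\Psi$ by elements of $\cI(\m_\infty)$ and apply Lemma \ref{frechet}.
\end{proof}

\begin{definition}
For $i=(a,j)$, with $a\in\Z/4\Z$ and $j\geq0$, put
\[
A_i=\tfrac14\,\cH^{-a}\chi_j\cH:\cB(\m_v)\to\cI(\m_v),\qquad
B_i=\F^{-1}\chi_j\F^a:\cS(\fl_v)\to\cS(\fl_v).
\]
For a finite set $S$ let $i$ be a family of such indices, and let $A_i$ and $B_i$ be the tensor products. For $M\subset L$ and $f\in\cS(\fl(\Q_S))$ define
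\begin{equation}\label{phi}
\phi_M^L(f)=\sum_iA_i\,J_M^L(\,\cdot\,,B_if).
\end{equation}
\end{definition}

\begin{proposition}\label{props}
The series \eqref{phi} converges in $\cI(\m(\Q_S))=\bigotimes_{v\in S}\cI(\m_v)$, and is continuous in the archimedean component of $f$. Moreover $\phi_M^M(f)=I(f)$, and
\begin{align}
\phi_M^L(\F f)&=\cH\phi_M^L(f),\label{pF}\\
\phi_M^L(f^y)&=\sum_{Q\in\cF^L(M)}\phi_M^{M_Q}(f_{Q,y}),\label{pvar}\\
\phi_L^G\Big(\bigotimes f_v\Big)_{\bL}&=\sum_\bR d_L^G(\bL,\bR)\bigotimes_v\phi_{L_v}^{R_v}(f_{v,Q_v}).\label{pdesc}
\end{align}
In \eqref{pdesc} the subscript denotes restriction to $L_v$ at each $v$.
\end{proposition}

\begin{proof}
Suppose first that $S=\{v\}$. If $v$ is finite, the series has finitely many nonzero terms, and Lemma \ref{smooth} applies to each. If $v=\infty$, then $B_{(a,j)}f$ decreases faster than any power of $2^{-j}$, while the bound of Lemma \ref{smooth} grows like a fixed power of $2^j$. So the series converges, continuously in $f$, by Lemma \ref{frechet}.

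The $B_i$ commute with $f\mapsto f^y$, $f\mapsto f_Q$ and $f\mapsto f_{Q,y}$, and the $A_i$ commute with restriction. So \eqref{desc} with all $L_v$ equal reduces the convergence for general $S$ to the case of one place. In the same way, \eqref{pvar} and \eqref{pdesc} follow term by term from \eqref{var} and \eqref{desc}.

At each place,
\[
\sum_iA_iI(B_if)=\tfrac14\sum_{a,j}\cH^{-a}\chi_j^2\cH^aI(f)=I(f).
\]
Finally $B_{(a,j)}\F=B_{(a+1,j)}$ and $A_{(a,j)}=\cH A_{(a+1,j)}$, which gives \eqref{pF}.
\end{proof}

\subsection{Invariant distributions}

\begin{definition}
Let $v$ be a place, $X\in\m_v$, and $S\supset S_0$. Define $I_M^L(X,\cdot)$ on $\cS(\fl_v)$ and $I_{\fo,S}^L$ on $\cS(\fl(\Q_S))$, by induction on $L$, through
\begin{align}
J_M^L(X,f)&=\sum_{M\subset N\subset L}I_M^N(X,\phi_N^L(f)),\label{locrec}\\
J_\fo^L(f\otimes1^S)&=\sum_{N\subset L}w_N^L\,I_{\fo,S}^N(\phi_N^L(f)).\label{globrec}
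\end{align}
Here $N$ ranges over $\cL$, and the term $N=L$ is the distribution being defined, evaluated at $f$. The next lemma shows that the other terms make sense.
\end{definition}

\begin{lemma}\label{inv}
These distributions are tempered and invariant, so they depend only on $I(f)$. For regular $X$, $I_M^L(X,\cdot)$ satisfies the bound \eqref{bound}. For every $\varphi\in\cI(\fl(\Q_S))$,
\[
\sum_\fo|I_{\fo,S}^L(\varphi)|<\infty,\qquad\sum_\fo I_{\fo,S}^L(\varphi)=\sum_\fo I_{\fo,S}^L(\cH\varphi).
\]
\end{lemma}

\begin{proof}
Assume the lemma for all $N\subsetneq L$. Temperedness and the bound follow from the continuity of $\phi_N^L$.

Write either recursion as $J^L=\sum_Nc_N^LI^N\circ\phi_N^L$, where $c_N^L$ is $1$ or $w_N^L$. In both cases $c_N^L=c_N^Rc_R^L$. By \eqref{var} or \eqref{gvar}, together with \eqref{pvar},
\[
I^L(f^y)-I^L(f)=\sum_{Q\neq L}c_{M_Q}^L\Big(J^{M_Q}(f_{Q,y})-\sum_{N\subset M_Q}c_N^{M_Q}I^N\big(\phi_N^{M_Q}(f_{Q,y})\big)\Big).
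\]
Each bracket vanishes by the recursion for $M_Q$. So $I^L$ is invariant. It factors through $I$ by \ref{facts}(a) and Lemma \ref{frechet}, applied at each place.

The last two assertions follow from \eqref{chaud}, \eqref{pF}, \eqref{globrec} and the inductive hypothesis.
\end{proof}

\begin{lemma}[Splitting]\label{split}
Let $\varphi=\bigotimes_{v\in S}\varphi_v$, and let $S'\supset S$ be large enough in terms of $\fo$. Then
\[
I_{\fo,S}^G(\varphi)=\sum_{M\in\cL}w_M^G\sum_Xa^M(S',X)P_M^G(X,\varphi),
\]
where, with $\bL=(L_v)_{v\in S'}$ running over the families with $M\subset L_v\subset L$,
\[
P_M^L(X,\varphi)=\sum_\bL d_M^L(\bL)\prod_{v\in S}I_M^{L_v}(X,\varphi_{v,L_v})\prod_{p\in S'-S}J_M^{L_p}(X,1_p).
\]
\end{lemma}

\begin{proof}
The argument follows \cite[\S\S8--9]{A88}. Let $f=\bigotimes_{v\in S}f_v$. For $p\in S'-S$, and for this proof only, put $f_p=1_p$ and $I_M^N(X,b_p)=J_M^N(X,1_p)$. Let $\phi_N^R(1_p)$ be $b_p$ if $N=R$, and zero otherwise. Then \eqref{locrec} holds at every place of $S'$. Also \eqref{pdesc} holds over $S'$ for $\phi_L^G(f)\otimes\bigotimes_{p\in S'-S}b_p$, since only the families with $R_p=L_p$ contribute.

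By \eqref{desc} and \eqref{locrec},
\[
J_M^G\Big(X,\bigotimes_{v\in S'}f_v\Big)=\sum_\bL\sum_{\bR\supset\bL}d_M^G(\bR)\prod_{v\in S'}I_M^{L_v}\big(X,\phi_{L_v}^{R_v}(f_{v,Q_v})\big).
\]
Given $\bL$, define $L$ by $\fa_L=\bigcap\fa_{L_v}$. It is the only Levi subgroup for which $d_M^L(\bL)$ can be nonzero. The map
\[
\bigoplus\fa_M^{L_v}\oplus\bigoplus\fa_{L_v}^{R_v}\longrightarrow\fa_M^L\oplus\fa_L^G
\]
is block triangular, and its first diagonal block is surjective. Hence $d_M^G(\bR)=d_M^L(\bL)\,d_L^G(\bL,\bR)$.

Suppose that $d_M^L(\bL)\neq0$, and let $\xi$ be the vector used to choose the $Q_v$. Let $\xi'$ be the point where $\xi+\fa_M^L$ meets $\bigoplus\fa_{L_v}$. Then $\xi'+\fa_L^G$ and $\xi+\fa_M^G$ meet $\bigoplus\fa_{R_v}$ in the same point. So $\xi'$ selects the same $Q_v$, and the sum over $\bR$ can be evaluated by \eqref{pdesc}. This gives
\[
J_M^G\Big(X,\bigotimes_{v\in S'}f_v\Big)=\sum_{L\supset M}P_M^L(X,\phi_L^G(f)).
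\]
The same holds with any Levi subgroup in place of $G$. Substitute this into \eqref{fine}. It shows that the linear forms $\sum_Mw_M^L\sum_Xa^M(S',X)P_M^L(X,\cdot)$ satisfy the recursion \eqref{globrec}, whose solution is unique.
\end{proof}

\subsection{The invariant trace formula}

\begin{definition}
The distributions $I_{\fo,S}^G$ depend on $S$. They are assembled as follows. For $p\notin S_0$ choose a minimal Levi subgroup $T\subset M_0$ of $G$ over $\Q_p$, in good position relative to $K_p$. It is an unramified torus. For $\varphi\in\cI(\fl_p)$ put
\[
\ell_p(\varphi)=\int_{\ft(\Z_p)}\varphi(Y)\,dY.
\]
Then $\ell_p(b_p)=1$ and $\ell_p(\varphi_M)=\ell_p(\varphi)$. Also $\ell_p(\cH\varphi)=\ell_p(\varphi)$, because $\ft(\Z_p)$ is self-dual. Hence there is an $\cH$-stable decomposition
\begin{equation}\label{decomp}
\cI(\g(\A))=\bigoplus_{S\supset S_0}\ \bigotimes_{v\in S_0}\cI(\g_v)\otimes\bigotimes_{p\in S-S_0}\ker\ell_p\otimes\bigotimes_{p\notin S}b_p.
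\end{equation}
Let $E_\fo$ be the linear form equal to $I_{\fo,S}^G$ on the summand indexed by $S$.

For $\varphi\in\cI(\g_v)$ define $E_M^L(X,\varphi)=I_M^L(X,\varphi_L)$ if $v\in S_0$. If $v=p\notin S_0$, define
\[
E_M^L(X,\varphi)=I_M^L\big(X,\varphi_L-\ell_p(\varphi)b_p\big)+\ell_p(\varphi)J_M^L(X,1_p).
\]
In both cases $E_M^L(X,\varphi)$ depends only on $\varphi_L$. For regular $X$ one has $E_M^M(X,\varphi)=\varphi(X)$.
\end{definition}

\begin{proposition}[Invariant trace formula]\label{itf}
For every $\varphi\in\cI(\g(\A))$,
\[
\sum_\fo E_\fo(\varphi)=\sum_\fo E_\fo(\cH\varphi),
\]
and both series converge absolutely. Each $E_\fo$ is continuous in the archimedean component. For $\varphi=\bigotimes\varphi_v$ and $S$ large enough in terms of $\fo$ and $\varphi$,
\begin{equation}\label{expansion}
E_\fo(\varphi)=\sum_{M\in\cL}w_M^G\sum_Xa^M(S,X)\sum_{\bL}d_M^G(\bL)\prod_{v\in S}E_M^{L_v}(X,\varphi_v).
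\end{equation}
\end{proposition}

\begin{proof}
On each summand of \eqref{decomp} the assertions are Lemmas \ref{inv} and \ref{split}. The general case follows by multilinearity.
\end{proof}

\begin{corollary}\label{simple}
Let $\varphi=I(f)$ with $f=\bigotimes f_v$. Suppose that for every maximal proper $L\in\cL$ there are two places $v$ with $\varphi_{v,L}=0$. Then $\cH\varphi$ has the same property, and for large $S$
\[
E_\fo(\varphi)=\sum_Xa^G(S,X)J_G^G(X,f_S).
\]
In particular $E_\fo(\varphi)=0$ if some $\varphi_v$ vanishes over a neighborhood of the image of $\fo$.
\end{corollary}

\begin{proof}
The first assertion holds because $\cH$ commutes with restriction. Consider a term of \eqref{expansion} with $M\neq G$ and $d_M^G(\bL)\neq0$, so that $\fa_M^G=\bigoplus\fa_M^{L_v}$. Choose $u$ with $L_u\neq M$. The $L_v$ with $v\neq u$ then lie in a proper Levi subgroup, hence in a maximal one, $L$. For some $v\neq u$ one has $\varphi_{v,L}=0$. Hence $\varphi_{v,L_v}=0$, and the term vanishes.

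For the last assertion, multiply $f_v$ by a cutoff function on $\cA_G(\Q_v)$ which has small support and equals one near the image of $\fo$. This does not change $J_G^G(X,f_v)$, and it makes $I(f_v)$ zero.
\end{proof}

\section{Poisson summation on the space of characteristic polynomials}

In this chapter $G=\GL(n)$. The classes $\fo$ are then the points $X$ of $\cA_n(\Q)$, and $\cI(\g(\A))$ is the space $\cS_0(\cA_n(\A))$. For squarefree $X$ put $a(X)=\vol(T(\Q)\backslash T(\A)^1)$, where $T$ is the centralizer of a matrix over $X$.

\subsection{The Poisson summation formula}

\begin{proposition}[Poisson summation formula]\label{poisson}
For every $\varphi\in\cS_0(\cA_n(\A))$,
\[
\sum_{X\in\cA_n(\Q)}E_X(\varphi)=\sum_{X\in\cA_n(\Q)}E_X(\cH\varphi),
\]
with absolute convergence. The terms are given by \eqref{expansion}.

Let $X$ be a product of $r$ distinct irreducible polynomials. Regard it as an elliptic element of $\m(\Q)$, where $M$ has $r$ blocks. Then
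\begin{equation}\label{sqfree}
E_X\Big(\bigotimes\varphi_v\Big)=a(X)\sum_\bL d_M^G(\bL)\prod_{v:\,L_v\neq M}E_M^{L_v}(X,\varphi_v)\prod_{v:\,L_v=M}\varphi_v(X).
\end{equation}
This sum has finitely many nonzero terms, and in each of them $L_v\neq M$ for at most $r-1$ places. In particular $E_X(\varphi)=a(X)\varphi(X)$ if $X$ is irreducible.

If $\varphi$ is cuspidal at two places, the formula is that of \cite[(5.4.7)]{Ch}, term by term.
\end{proposition}

\begin{proof}
The identity is Proposition \ref{itf}. For squarefree $X$, the pairs of a Levi subgroup and a class which have nonzero coefficient in \eqref{expansion} form one orbit of $W_0^G$, with stabilizer $W_0^M$. Permutation matrices lie in $K$, so all the constructions above are equivariant under them, and these pairs contribute equally. This gives \eqref{sqfree}.

For almost all $p$ one has $\varphi_p=b_p$, $b_p(X)=1$, and $J_M^L(X,1_p)=0$ for $L\neq M$. So the sum is finite. The bound on the number of places holds because $\dim\fa_M^G=r-1$. The last assertion is Corollary \ref{simple}.
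\end{proof}

\begin{remark}
For $r=2$, formula \eqref{sqfree} reads
\[
E_X(\varphi)=a(X)\sum_vE_M^G(X,\varphi_v)\prod_{w\neq v}\varphi_w(X).
\]
The local factor has a closed form. Let $W=J_M^G-\cH J_M^G\F^{-1}$ be Waldspurger's invariant weighted orbital integral \cite{W95}, viewed as an operator on $\cS_0(\cA_n(\Q_v))$. Put $W^\chi=\sum_j\chi_jW\chi_j$. The terms of \eqref{phi} with $a=0$ add up to $\frac14(J_M^G-W^\chi)$. The indices $a$ and $a+2$ contribute equally, because $\rho$ is even. It follows that
\[
I_M^G=\tfrac12\big(W+W^\chi+\cH W^\chi\cH^{-1}\big).
\]
The terms at reducible points depend on the choice of the $\chi_j$, much as Arthur's invariant distributions depend on normalizing factors.
\end{remark}

\subsection{Pointwise formulae}

\begin{definition}
For each prime $p$ let $\Sigma_p$ be a set of integers $k$ with $1\leq k\leq n/2$, empty for almost all $p$. Let $\cC_p\subset\cS_0(\cA_n(\Q_p))$ consist of the functions vanishing at every squarefree polynomial which has a factor over $\Q_p$ with degree in $\Sigma_p$. Equivalently, $\varphi_L=0$ for $L=\GL(k)\times\GL(n-k)$ and $k\in\Sigma_p$. So $\cC_p$ is stable under $\cH$. Let $\cC(\Sigma)$ be the restricted tensor product of $\cS_0(\cA_n(\R))$ and the $\cC_p$.

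A \emph{pointwise formula} on $\cC(\Sigma)$ is a family of linear forms $e_X$, for $X\in\cA_n(\Q)$, such that:
\begin{enumerate}
\item[(i)] $e_X(\varphi)=a(X)\varphi(X)$ if $X$ is irreducible;
\item[(ii)] $e_X(\bigotimes\varphi_v)=0$ if some $\varphi_v$ vanishes near $X$;
\item[(iii)] $\sum e_X(\varphi)=\sum e_X(\cH\varphi)$ for all $\varphi\in\cC(\Sigma)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{criterion}
There is a pointwise formula on $\cC(\Sigma)$ if and only if every integer $k$ with $1\leq k\leq n/2$ belongs to $\Sigma_p$ for at least two primes $p$.
\end{proposition}

The proof depends on a local statement.

\begin{lemma}\label{nonzero}
Let $p$ be a prime and $M=\GL(k)\times\GL(n-k)$, with $0<k<n$. There are $h\in\cS(\g_p)$, supported on the regular elliptic set, and a regular $Y\in\g_p$, elliptic in $\m_p$, such that $J_M^G(Y,\F h)\neq0$.
\end{lemma}

\begin{proof}
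Let $g\geq0$ be a nonzero function supported on the open set of conjugates of such elements $Y$. Then $\F g(0)\neq0$. In the Shalika expansion of $I(\F g)$ at the origin, the germ of the zero orbit is the only one of its degree of homogeneity. This germ is nonzero on the elliptic set \cite{Rog}. Hence $I(X,\F g)\neq0$ for some regular elliptic $X$.

Let $h\geq0$ be nonzero and supported very near $X$. By \eqref{theta} and the Weyl integration formula,
\[
\int\theta_{\F h}\,g=\int\theta_h\,\F g=\int_{\Gamma(\g_p)}c_Z\,I(Z,h)\,I(Z,\F g)\,dZ\neq0.
\]
So $\theta_{\F h}$ is nonzero somewhere on the support of $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
The condition is sufficient by Proposition \ref{poisson} and Corollary \ref{simple}.

Conversely, suppose that $k\notin\Sigma_q$ for every prime $q$ other than some prime $p$, and that $(e_X)$ is a pointwise formula. Take $M$ and $h$ as in Lemma \ref{nonzero}. By weak approximation there is a regular $Y_0\in\m(\Q)$ such that $J_M^G(Y_0,\F h)\neq0$, and such that $Y_0$ is elliptic in $\m_q$ for $q=p$ and for every $q$ with $\Sigma_q\neq\emptyset$. Denote its characteristic polynomial by $Y_0$ also.

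Let $S$ contain $\infty$, these primes, and the primes at which $Y_0$ is not integral. Define $g=\bigotimes g_v$ as follows. Put $g_p=\F h$, and $g_q=1_q$ for $q\notin S$. For $v\in S-\{p\}$ let $g_v\geq0$ be supported in a small compact neighborhood of $Y_0$, with $g_v(Y_0)>0$. Only finitely many points of $\cA_n(\Q)$ lie under the support of $g$. After shrinking the support of $g_\infty$, the point $Y_0$ is the only one that can.

Put $f=\F^{-1}g$ and $\varphi=I(f)$. The function $I(g_p)$ is cuspidal, because $I(h)$ is. If $q\neq p$ and $\Sigma_q\neq\emptyset$, then $I(g_q)$ is supported on products of two irreducible polynomials of degrees $k$ and $n-k$, so it lies in $\cC_q$. Hence $\cH\varphi$ and $\varphi$ belong to $\cC(\Sigma)$.

Since $f_p=h$, both $e_X(\varphi)$ and $J_X^G(f)$ vanish for reducible $X$. They agree for irreducible $X$, by (i) and \eqref{regterm}. So (iii) and \eqref{chaud} give
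\[
\sum_Ye_Y(\cH\varphi)=\sum_YJ_Y^G(g).
\]
On both sides the terms with $Y\neq Y_0$ vanish. The cuspidal function $I(g_p)$ vanishes near $Y_0$, so $e_{Y_0}(\cH\varphi)=0$ by (ii). On the other hand $I(Y_0,g_p)=0$, so \eqref{regterm} and \eqref{desc} give
\[
J_{Y_0}^G(g)=a(Y_0)\,J_M^G(Y_0,\F h)\prod_{v\neq p}I(Y_0,g_v)\neq0.
\]
This is a contradiction.
\end{proof}

\begin{remark}
For $n=4$, the choice $\Sigma_2=\Sigma_3=\{1\}$ and $\Sigma_5=\Sigma_7=\{2\}$ gives a pointwise formula for functions which need not be cuspidal at any place. Condition (i) is part of the definition: formulae with other coefficients at the irreducible polynomials are not considered.
\end{remark}

\section{The adjoint quotient of a quasi-split group}

In this chapter $G$ is quasi-split, and a summation formula on $\cA_G$ is derived. The use of a stable cuspidal function to suppress endoscopy goes back to Kottwitz \cite{K88}.

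\subsection{The Schwartz spaces}

\begin{definition}
Without changing $\g$ or $\cA_G$, assume that $G$ is the product of a simply connected group and a split torus. Choose the measures on tori and on the spaces $\fa_M$ compatibly with stable conjugacy. By the Kostant section, every rational point of $\cA_G$ has a rational lift. For regular $X$ let $T_X$ be the centralizer of a lift.

The stable orbital integral of $f\in\cS(\g_v)$ is the function $X\mapsto\sum_YI(Y,f)$, where $Y$ runs over the classes over $X$. Let $\cS_0(\cA_G(\Q_v))$ be the space of these functions, and form restricted tensor products as before. Such a function is \emph{cuspidal} if it vanishes at the non-elliptic points.

The Fourier transform preserves stable distributions, by \cite[Cor.~1.6]{W97} and \cite[Prop.~1.0.5]{CL}. So it induces an operator $\cH$ on $\cS_0(\cA_G(\Q_v))$, which preserves cuspidality.
\end{definition}

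\begin{definition}
Fix a prime $p$. Let $h\in\cS(\g_p)$ be very cuspidal, and suppose that $\theta_h$ is constant on stable classes. For regular $X\in\cA_G(\Q_p)$ put
\[
\Theta_h(X)=\sum_YJ_{M(Y)}^G(Y,h),
\]
the sum being over the classes over $X$. Let $\cQ_p$ be the space of these functions. By \eqref{theta} and the preservation of stability, $\cH\Theta_h=\Theta_{\F h}$ is a well-defined operator on $\cQ_p$.

The restriction of $\Theta_h$ to the elliptic set, extended by zero, is the stable orbital integral of $h$. Call it the \emph{elliptic part} of $\Theta_h$. Taking the elliptic part commutes with $\cH$.
\end{definition}

\begin{lemma}\label{lift}
Every cuspidal $\varphi_p\in\cS_0(\cA_G(\Q_p))$ is the elliptic part of an element of $\cQ_p$.
\end{lemma}

\begin{proof}
By \cite[\S4.12]{W14}, every cuspidal stable orbital integral comes from a function whose orbital integrals vanish off the elliptic set and are constant on stable classes. Let $h_0$ be such a function for $\cH^{-1}\varphi_p$. The distribution
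\[
\Delta(g)=\int_{\Gamma(\g_p)}c_YI(Y,h_0)I(Y,g)\,dY
\]
is stable and is supported over a compact set. So $\F\Delta$ is a stable quasi-character.

If $g$ is supported on the regular elliptic set, then by \eqref{theta}
\[
\Delta(\F g)=\int h_0\,\theta_{\F g}=\int\F h_0\,\theta_g=\int_{\Gamma(\g_p)}c_YI(Y,\F h_0)I(Y,g)\,dY.
\]
Hence $\F\Delta=c_Y|D^G|^{-1/2}I(\F h_0)$ on the elliptic set.

Let $\alpha$ be the characteristic function of a compact open subset of $\cA_G(\Q_p)$ containing the support of $\varphi_p$. By \ref{vc}, $\alpha\F\Delta=\theta_h$ for a very cuspidal $h$. Then $\Theta_h$ has elliptic part $\varphi_p$.
\end{proof}

\subsection{The Poisson summation formula}

\begin{definition}
Let $X\in\cA_G(\Q)$ be regular and $T=T_X$. Let $B$ be the torsion subgroup of the Galois coinvariants of $X_*(T)$. If $T$ has the same split rank over $\Q$ and over $\Q_p$, put
\[
a_p(X)=\vol(T(\Q)\backslash T(\A)^1)\,|\ker^1(\Q,T)|\,|B|^{-1}.
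\]
Otherwise put $a_p(X)=0$.
\end{definition}

\begin{proposition}\label{stable}
For each singular $X\in\cA_G(\Q)$ there is a linear form $s_X$ on $\cQ_p\otimes\cS_0(\cA_G(\A^p))$, vanishing on the pure tensors with a factor which is zero near $X$, such that for all $\Phi$ in this space
\[
\sum_{X\ \mathrm{regular}}a_p(X)\Phi(X)+\sum_{X\ \mathrm{singular}}s_X(\Phi)
\]
converges absolutely and is unchanged when $\Phi$ is replaced by $\cH\Phi$.

Let $\varphi=\bigotimes\varphi_v\in\cS_0(\cA_G(\A))$ be cuspidal at $p$. Take $\Phi=\Theta\otimes\varphi^p$, where $\Theta$ has elliptic part $\varphi_p$. Then the terms at the regular $\Q$-elliptic points are $a_p(X)\varphi(X)$ and $a_p(X)\cH\varphi(X)$. If $\varphi$ is cuspidal at a second place, the other regular terms vanish, and $s_X(\Phi)$ depends only on $\varphi$.
\end{proposition}

Write $J_X=\sum J_\fo^G$, the sum being over the classes $\fo$ over $X$. The singular terms are controlled by the following lemma. A related argument is used for singular transfer in \cite{CZ}.

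\begin{lemma}\label{sep}
Let $f=\bigotimes f_v$ with $f_p$ very cuspidal, and let $q,q',p$ be distinct primes. Suppose that $J_X(f')=J_X(\F f')=0$ for all regular $X$ and all pure tensors $f'$ which differ from $f$ only at $q$ and $q'$. Then $J_X(f)=0$ for all $X$.
\end{lemma}

\begin{proof}
Fix $X_0$. Suppose first that $\F f'_q$ is supported on the regular set. Then $J_X(\F f')=0$ for all $X$, so $\sum_XJ_X(f')=0$ by \eqref{chaud}. Multiply $f'_{q'}$ by the characteristic function of a compact open neighborhood $U$ of $X_0$ in $\cA_G(\Q_{q'})$. This gives $\sum_{X\in U}J_X(f')=0$. Shrinking $U$ and using absolute convergence gives $J_{X_0}(f')=0$.

The distribution $f'_q\mapsto J_{X_0}(f')$ is invariant by \eqref{gvar}, since $f_p$ is very cuspidal, and it is supported over $X_0$. By \ref{facts}(a) its Fourier transform is a locally integrable function. That function has just been shown to vanish on the regular set, so the distribution is zero.
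\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Let $\Phi=\Theta_h\otimes\bigotimes_{v\neq p}\varphi_v$, where $\varphi_v$ is the stable orbital integral of $f_v$. Put $f=h\otimes\bigotimes_{v\neq p}f_v$. The first step is to show that
\begin{equation}\label{stabreg}
J_X(f)=a_p(X)\Phi(X)\qquad(X\text{ regular}).
\end{equation}

Let $Y\in\g(\Q)$ lie over $X$ and be elliptic in $\m$. Since $h$ is very cuspidal, \eqref{regterm} and \eqref{desc} show that the class of $Y$ contributes
\[
\vol(T(\Q)\backslash T(\A)^1)\,J_M^G(Y,h)\prod_{v\neq p}I(Y,f_v).
\]
Apply \eqref{desc} at $p$, to descend to $M(Y)$. Only $R_p=G$ can contribute. So $J_M^G(Y,h)$ equals $J_{M(Y)}^G(Y,h)$ if the two split ranks of $T$ agree, and vanishes otherwise. Assume that they agree.

By Kneser's theorem, the classes over $X$ at a finite place $v$ are indexed by $H^1(\Q_v,T)$. By the Hasse principle, the rational classes are indexed by the elements of $H^1(\Q,T)$ which become trivial in $H^1(\R,G)$. Extend the real orbital integral by zero to all of $H^1(\R,T)$. For almost all $v$ only the trivial class contributes, with value one. Tate--Nakayama duality gives the exact sequence
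\[
0\longrightarrow{\ker}^1(\Q,T)\longrightarrow H^1(\Q,T)\longrightarrow\bigoplus_vH^1(\Q_v,T)\longrightarrow B.
\]
For these facts see \cite{K86}.

The group $H^1(\Q_p,T)$ is the torsion subgroup of the local coinvariants of $X_*(T)$. The local coinvariants surject onto the global ones, and the kernel is finite because the ranks agree. So $H^1(\Q_p,T)\to B$ is surjective. Each family of classes away from $p$ therefore comes from exactly
\[
|{\ker}^1(\Q,T)|\,|H^1(\Q_p,T)|\,|B|^{-1}
\]
elements of $H^1(\Q,T)$. For every one of them the factor at $p$ is $\Theta_h(X)/|H^1(\Q_p,T)|$. Summing proves \eqref{stabreg}.

Define $s_X(\Phi)=J_X(f)$ for singular $X$. If one factor of $\Phi$ is zero, so is the corresponding factor of $\cH\Phi$. Then \eqref{stabreg} and Lemma \ref{sep}, with $q$ and $q'$ away from that place, give $J_X(f)=0$. So $s_X$ is well-defined. It has the stated vanishing property, because $J_X(\alpha f)=\alpha(X)J_X(f)$ for a cutoff function $\alpha$. The summation formula is now \eqref{chaud}.

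Let $\varphi$ be cuspidal at $p$, so that $\Theta$ exists by Lemma \ref{lift}. If $X$ is $\Q$-elliptic and $a_p(X)\neq0$, then $X$ is elliptic at $p$. So $\Phi(X)=\varphi(X)$ and $\cH\Phi(X)=\cH\varphi(X)$. A second cuspidal place annihilates the remaining regular terms.

Finally, in the presence of a second cuspidal place, suppose that $\Theta$ has elliptic part zero. Then $\cH\Theta$ does also, so all the regular terms vanish on both sides. Lemma \ref{sep} gives $s_X(\Phi)=0$. Hence $s_X(\Phi)$ does not depend on the choice of $\Theta$.
\end{proof}

\end{document}
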